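# A quintic threshold for the long-time accuracy of the explicit tamed exponential Euler scheme for ergodic SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bréhier proved moment bounds and weak error estimates, growing polynomially in time, for an explicit tamed exponential Euler scheme applied to semilinear parabolic SPDEs. He left open whether they hold uniformly in time. We show that the answer depends on the growth of the nonlinearity $f$, with critical exponent five. If $\limsup|f(z)|/|z|^5\le5$, both estimates are uniform in time. For space-time white noise, both uniform estimates are false for every admissible polynomial of degree at least seven, and for some $f$ of quintic growth. The invariant distributions of the scheme then fail to converge as the step $\tau$ tends to zero. For degree $q\ge7$, the moment bounds break down after $\exp(\tau^{-1/2-2/(q-1)+o(1)})$ steps.

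## 1. Introduction

Explicit integrators for SPDEs with superlinear drift must be stabilized, and a stabilization that works on bounded time intervals need not preserve the equilibrium. We study this issue for the equation
$$dX(t)=AX(t)\,dt+F(X(t))\,dt+dW^Q(t)\tag{1.1}$$
on $(0,1)$, where $F(x)=f\circ x$, and for the scheme
$$X_{n+1}=e^{\tau A}X_n+(-A)^{-1}(I-e^{\tau A})\frac{F(X_n)}{1+\tau\|F(X_n)\|_{L^2}}+e^{\tau A}\Delta W^Q_n,\qquad X_0=x_0.\tag{1.2}$$
Bréhier [1] proved that (1.2) approximates the invariant distribution $\mu_\star$ of (1.1), with a discretization error of order $\tau^{2\alpha}$ times a polynomial in $t_n=n\tau$. He asked whether this polynomial factor can be removed.

Uniform-in-time estimates are known for other schemes. An implicit scheme is treated in [2]. Wang and Cao [3] treat cubic nonlinearities with a stronger taming factor, built from $L^\infty$ and Sobolev norms. Jiang and Wang [4] tame the nonlinearity pointwise and do not need contractivity. Further modified schemes are analysed in [5–9]. To our knowledge, the question for (1.2) itself has remained open.

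This article has three results.

* Theorem 4.1 removes the dependence on time from both main theorems of [1] when $\limsup|f(z)|/|z|^5\le5$. It applies to every noise allowed in [1].
* Theorem 4.2 shows that the exponent five is optimal. For example, if $f(z)=-z^7$ and $Q=I$, the long-time error of (1.2) does not tend to zero with $\tau$.
* Theorem 4.3 identifies the time scale on which the moment bounds fail.

The obstruction is a spike of width $\tau^{1/2}$ and height of order $\tau^{-1/4}$ that changes sign at each step. Its $L^2$ norm is of order one, so the taming does not suppress it. The noise creates such a spike rarely, but destroys it far more rarely.

Several ingredients have precedents. Spurious solutions of period two are classical for explicit discretizations [10, 11]. Rapid growth triggered by rare noise is the mechanism in the divergence results of [12]. The stability problem for the spike resembles the nonlocal eigenvalue problems of [13]. Deriving uniform errors from uniform moments by restarting is standard; see [9].

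One case is not settled here: $f(z)\sim-a|z|^{q-1}z$ with $5<q<7$, or with $q=5$ and $a>5$. The explicit estimates in Lemma 6.1 require $q\ge7$.

Sections 2 and 3 give the setting and the results we quote. The main results are stated in Section 4 and proved in Sections 5–7.

## 2. Setting

We write $\|\cdot\|_r$ for the $L^r$ norm and $O[u]=\langle Ou,u\rangle$ for the quadratic form of an operator $O$. The step $\tau$ lies in a fixed interval $(0,\tau_0]$, and $x_0\in L^\infty$. Constants $c,C>0$ and polynomials $\mathcal P$ do not depend on $\tau$, $n$ or $x_0$.

### 2.1. Linear operator

The operator $A$ is the Dirichlet Laplacian, and $-A$ has eigenvalues $\lambda_j=(j\pi)^2$. For a nonnegative self-adjoint operator $L$, set
$$S=e^{-L},\quad P=\int_0^1e^{-sL}ds,\quad M=P^{-1},\quad K=MS,\quad B=M+K.$$
Then $PL=1-S$, $M-K=L$, and $\max(1,L,B/2)\le M\le1+L$.

### 2.2. Nonlinearity

As in [1], $f\in\mathcal C^2$ and $|f|+|f'|+|f''|\le C(1+|z|^{q_0})$ for some $q_0\ge2$. For some $\gamma\in(0,\lambda_1]$ and for $r\in\{2,q_0\}$,
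$$\langle Ay+F(y+z)-F(z),\,y|y|^{r-2}\rangle\le-\gamma\|y\|_r^r.$$
This condition holds for every nonincreasing $f$. Taking $r=2$, $z$ constant and $y$ a small multiple of $\sin(\pi\cdot)$ shows that it implies $f'\le\lambda_1-\gamma$.

### 2.3. Wiener process and the stochastic convolution

Let $Z_n$ be the solution of (1.2) with $F=0$ and $x_0=0$. As in [1], the stochastic convolution, $Z_n$, and the continuous interpolation of $Z_n$ are assumed to have all $L^\infty$ moments bounded uniformly in time and in $\tau$. We also assume
$$\overline\alpha=\sup\{\alpha\le1/2:\ (-A)^{\alpha-1/2}Q^{1/2}\text{ is Hilbert–Schmidt}\}>0.$$
Examples are $Q=I$, with $\overline\alpha=1/4$, and trace-class noise, with $\overline\alpha=1/2$. The assumptions of this section are in force throughout.

## 3. Preliminary results

A *test function* is a map $\varphi\in\mathcal C^2(L^2;\mathbb R)$ with bounded first and second derivatives.

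**Proposition 3.1** ([1, Proposition 3.3, Theorems 4.1 and 4.2]). *Equation (1.1) has a unique invariant distribution $\mu_\star$. There is $\nu\in\mathbb N$ such that, for all $m\in\mathbb N$, $\alpha\in(0,\overline\alpha)$ and test functions $\varphi$,*
$$(\mathbb E\|X_n\|_\infty^m)^{1/m}\le(1+t_n)\mathcal P_m(\|x_0\|_\infty),\tag{3.1}$$
$$|\mathbb E\varphi(X_n)-\mu_\star(\varphi)|\le C_\alpha(\varphi)\big(\tau^{2\alpha}(1+t_n^\nu)+e^{-ct_n}\big)\mathcal P(\|x_0\|_\infty).\tag{3.2}$$

The tamed drift has $L^2$ norm at most $1/\tau$, and $\|e^{tA}\|_{L^2\to L^\infty}$ is integrable on $(0,\infty)$. Hence
$$\|X_n\|_\infty\le Ce^{-ct_n}\|x_0\|_\infty+C/\tau+\|Z_n\|_\infty.\tag{3.3}$$
Likewise, for fixed $\tau$ and $\alpha<\overline\alpha$, the sequence $\|(-A)^\alpha X_n\|_2$, $n\ge1$, is bounded in probability. The chain is therefore tight in $L^{2q_0}$, where it is Feller, and it has an invariant distribution. We write $\mu_\tau$ for any one of them.

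We use two standard facts about a white noise $\Xi$ on an $L^2$ space [14].

* If a seminorm $N$ satisfies $N\le\Lambda\|\cdot\|_2$ and $N(\Xi)<\infty$ almost surely, then $\mathbb P(N(\Xi)>\mathbb EN(\Xi)+t)\le e^{-t^2/(2\Lambda^2)}$.
* If $\mathcal E$ is a symmetric set and $h\in L^2$, then $\mathbb P(\Xi-h\in\mathcal E)\ge e^{-\|h\|_2^2/2}\,\mathbb P(\Xi\in\mathcal E)$.

## 4. Main results

**Theorem 4.1.** *Assume $\limsup_{|z|\to\infty}|f(z)|/|z|^5\le5$. For all $m\in\mathbb N$, $\alpha\in(0,\overline\alpha)$, test functions $\varphi$, and $n\ge0$,*
$$\mathbb E\|X_n\|_\infty^m\le\mathcal P_m(\|x_0\|_\infty),\tag{4.1}$$
$$|\mathbb E\varphi(X_n)-\mu_\star(\varphi)|\le C_\alpha(\varphi)(\tau^{2\alpha}+e^{-ct_n})\mathcal P(\|x_0\|_\infty).\tag{4.2}$$
*Moreover, $|\mu_\tau(\varphi)-\mu_\star(\varphi)|\le C_\alpha(\varphi)\tau^{2\alpha}$.*

The next results concern nonlinearities satisfying
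$$f(z)\sim-a|z|^{q-1}z\quad(|z|\to\infty),\qquad a>0.\tag{4.3}$$
Every polynomial of degree $q\ge2$ allowed by Section 2.2 has this form.

**Theorem 4.2.** *Let $Q=I$ and assume (4.3) with $q\ge7$. There are $c,\varrho>0$ with the following property. Fix $x_*\in L^2$ and put*
$$\mathcal O_\tau=\{\|x\|_\infty\le\tau^{-1/5}\}\cup\{\|x-x_*\|_2\le\varrho\}.$$
*For all sufficiently small $\tau$, all $x_0$, and all $N\ge e^{1/\tau}$,*
$$\frac1N\sum_{n=1}^N\mathbb P(X_n\in\mathcal O_\tau)\le e^{-c/\tau}+\frac{\|x_0\|_2}N.\tag{4.4}$$
*The same conclusion holds, along a sequence $\tau\to0$, for a smooth nonincreasing $f$ with $|f(z)|\le C|z|^5$.*

Integrating (4.4) against $\mu_\tau$ and using dominated convergence gives $\mu_\tau(\mathcal O_\tau)\le e^{-c/\tau}$. Also $\sup_n\mathbb E\|X_n\|_\infty\ge\tau^{-1/5}/2$, so (4.1) fails.

Now take $x_*$ in the support of $\mu_\star$, and a test function $0\le\varphi\le1$ supported in $\{\|x-x_*\|_2\le\varrho\}$ with $\varphi(x_*)=1$. Then $\mu_\tau(\varphi)\to0$ while $\mu_\star(\varphi)>0$, and
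$$\limsup_{n\to\infty}|\mathbb E\varphi(X_n)-\mu_\star(\varphi)|\ge\mu_\star(\varphi)-e^{-c/\tau}.$$
Thus there is no uniform-in-time convergence at any rate. The last assertion of Theorem 4.2 shows that "$\le5$" in Theorem 4.1 cannot be replaced by "$<\infty$".

**Theorem 4.3.** *Let $Q=I$, assume (4.3) with $q>5$, and set $\vartheta=\frac12+\frac2{q-1}$.*

1. *There is $c>0$ such that (4.1) and (4.2) hold for all $n\le\exp(c\tau^{-\vartheta})$.*
2. *If $q\ge7$ and $\vartheta'>\vartheta$, then for all small $\tau$ and every $x_0$,*
$$\max_{n\le\exp(\tau^{-\vartheta'})}\mathbb E\|X_n\|_\infty\ge\tfrac12\tau^{-1/(2q-2)}.$$

The cost analysis of [1] uses $t_n=O(|\log\tau|)$ and is unaffected by this failure.

## 5. Proof of Theorem 4.1

In this section $L=-\tau A$. Put $Y_n=X_n-Z_n$, $\theta_n=(1+\tau\|F(X_n)\|_2)^{-1}$ and $D_n=\tau\theta_nF(X_n)$. Then
$$Y_{n+1}=SY_n+PD_n,\qquad\|D_n\|_2=1-\theta_n.$$
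Let $\zeta_n\ge1+\|F(Z_n)\|_\infty$ be a fixed polynomial in $\|Z_n\|_\infty$. Let $\Omega_n$ be the event that, for all $j<n$,
$$|D_j|\le0.96|Y_j|+\tau\zeta_j\quad\text{wherever}\quad|Y_j|\le1.23(1-\theta_j)\tau^{-1/4}.\tag{5.1}$$

**Lemma 5.1.** *For every $m$, $\mathbb E[\mathbf 1_{\Omega_n}\|X_n\|_\infty^m]\le\mathcal P_m(e^{-ct_n}\|x_0\|_\infty)$.*

**Lemma 5.2.** *If (4.1) holds for all $m$ and all $n\le N$, then so does (4.2), with constants independent of $N$.*

*Proof of Lemma 5.1.* By (3.3) we may assume that $\tau$ is small. Work on $\Omega_n$, fix $1\le j<n$, and drop the index $j$. We have
$$M[Y_{j+1}]-M[Y]=-(L+LS)[Y]+2\langle Y,D\rangle-2\langle PLY,D\rangle+P[D].$$
Since $2|\langle PLY,D\rangle|\le\frac{20}{21}(L-LS)[Y]+1.05P[D]$,
$$M[Y_{j+1}]-M[Y]+\tfrac1{21}(L+41LS)[Y]\le2\langle Y,D\rangle+2.05P[D].\tag{5.2}$$

The Dirichlet heat kernel is dominated by the free one, so
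$$\|PD\|_\infty\le\|D\|_2\int_0^1(8\pi s\tau)^{-1/4}ds\le0.6(1-\theta)\tau^{-1/4}.$$
Let $H=\{YD<0,\ |Y|>1.23(1-\theta)\tau^{-1/4}\}$. As $0\le P\le1$, we have $P[D]\le\|D\mathbf 1_{H^c}\|_2^2+2\|PD\|_\infty\|D\mathbf 1_H\|_1$. Because $2.05\cdot0.6=1.23$, the right side of (5.2) is at most
$$\int_{H^c}(2YD+2.05D^2).$$
At points of $H^c$ where $YD<0$, the integrand is at most $C\tau^2\zeta^2$, by (5.1) and $2.05\cdot0.96<2$. Where $YD\ge0$, the bound on $f'$ gives $|D|\le\tau((\lambda_1-\gamma)|Y|+\zeta)$. The integral is therefore at most $\tau(2\lambda_1-\gamma)\|Y\|_2^2+C\tau\zeta^2$.

For small $c$ and $\tau$, we have $\lambda_i(1+41e^{-\tau\lambda_i})/21\ge2\lambda_1-\gamma+c\lambda_i$ for all $i$. Also $M[Y]\le C\|\nabla Y\|_2^2$. Hence
$$M[Y_{j+1}]+c\tau\|\nabla Y_j\|_2^2\le(1-c\tau)M[Y_j]+C\tau\zeta_j^2,$$
and $M[Y_1]\le C(1+\|x_0\|_2^2)$.

Let $n_1=\lceil1/\tau\rceil$. The case $n\le n_1$ is covered by (3.1). For $n>n_1$, iterate the last inequality and sum it over $n-n_1\le j<n$. Since $\|Y\|_\infty\le\|\nabla Y\|_2$, the variable
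$$\mathbf 1_{\Omega_n}\min_{n-n_1\le j<n}\|X_j\|_\infty$$
has $k$-th moment at most $C_k\Lambda^k$ for every $k$, where $\Lambda=1+e^{-ct_n}\|x_0\|_\infty$.

For $s\ge1$, restart the chain at the first index of this window at which $\|X_j\|_\infty\le s$. By the Markov property and (3.1), there is $d=d(m)\ge1$ such that
$$\mathbb P(\Omega_n,\ \|X_n\|_\infty>t)\le C_k(\Lambda/s)^k+Cs^dt^{-2m}.$$
For $t\ge1$, choose $s=t^{m/(2d)}$ and $k=3d$. The right side becomes $C\Lambda^{3d}t^{-3m/2}$. Integrating in $t$ proves the lemma. ∎

*Proof of Lemma 5.2.* Fix $\alpha'\in(\alpha,\overline\alpha)$. Choose $n_2$ with $e^{-ct_{n_2}}\le\tau$ and $t_{n_2}\le C(1+|\log\tau|)$. For $n\le n_2$, use (3.2) with exponent $\alpha'$. For $n>n_2$, apply it to the last $n_2$ steps, conditionally on $X_{n-n_2}$, and use (4.1). In both cases $\tau^{2\alpha'}(1+t_{n_2}^\nu)\le C\tau^{2\alpha}$. ∎

*Proof of Theorem 4.1.* We have $|f(y+z)|\le5.1|y|^5+C(1+|z|^5)$ and
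$$5.1\cdot1.23^4\max_{[0,1]}\theta(1-\theta)^4<0.96.$$
So (5.1) always holds for a suitable $\zeta_n$, and the lemmas give (4.1) and (4.2). Invariance and Lemma 5.1 give
$$\int\min(R,\|x\|_\infty^m)\,d\mu_\tau\le\int\min\big(R,\mathcal P_m(e^{-ct_n}\|x\|_\infty)\big)\,d\mu_\tau.$$
Letting $n\to\infty$ and then $R\to\infty$ bounds the moments of $\mu_\tau$ uniformly in $\tau$. Finally, integrate (4.2) against $\mu_\tau$ and let $n\to\infty$. ∎

## 6. Proof of Theorem 4.2

We construct the spike, prove its linear stability, and show that it survives small noise. We then compare the probabilities of creating and destroying it.

### 6.1. Rescaling

From now on $p=q-1$, $g(u)=|u|^pu$, $\ell=\tau^{-1/2}$ and $L=-\partial_x^2$. Put
$$U_n(x)=\tau^{1/4}X_n(\sqrt\tau x),\qquad x\in(0,\ell).$$
This rescaling preserves the $L^2$ norm. Extend $U_n$ to an odd $2\ell$-periodic function, so that $S$ and $P$ act by convolution on $\mathbb R$. Norms of periodic functions are taken on $(0,\ell)$, and $\|\cdot\|_{\mathcal B}=\|\cdot\|_{2q}+\|\cdot\|_\infty$.

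For $\epsilon>0$, let $g_\tau(u)=-\epsilon\tau^{5/4}f(\tau^{-1/4}u)$. The scheme becomes
$$U_{n+1}=SU_n-P\mathcal G(U_n)+\xi_n,\qquad\mathcal G(U)=\frac{g_\tau(U)}{\epsilon+\|g_\tau(U)\|_2}.\tag{6.1}$$
Here $\xi_n=\sqrt\tau S\Xi_n$, where the $\Xi_n$ are independent white noises on $(0,\ell)$. In particular, $\mathbb E\|\xi_n\|_{H^1}\le C\tau^{1/4}$.

The proof uses only that $\epsilon\le\epsilon_0(q)$, a small constant, and that as $\tau\to0$,
$$|g_\tau(u)-g(u)|\le o(1)|u|^q+e_\tau\quad(|u|\le1),\qquad e_\tau\le\tau^{1/2}.\tag{6.2}$$
Under (4.3), this holds with $\epsilon=\tau^{(q-5)/4}/a$ and $e_\tau=C\tau^{q/4}|\log\tau|^q$.

For the example of quintic growth, let $\chi$ be smooth, odd, nondecreasing, equal to $u^7$ on $[-1,1]$, and constant on $[2,\infty)$. Set
$$z_j=2^{2^j},\qquad\epsilon=\epsilon_0(7),\qquad f(z)=-\epsilon^{-1}\sum_{j\ge1}z_j^5\chi(z/z_j).$$
This $f$ satisfies the assumptions of Section 2.2, and $|f(z)|\le C|z|^5$. Condition (6.2) holds with $q=7$ along $\tau=z_j^{-4}$.

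### 6.2. The spike

On $\mathbb R$, with $g_\tau=g$, $\epsilon=0$ and no noise, $(-1)^n\Phi$ solves (6.1) exactly when $B\Phi=g(\Phi)/\|g(\Phi)\|_2$. By homogeneity it suffices to solve $B\Phi=\lambda g(\Phi)$ for some $\lambda>0$.

The operator $B^{-1}$ has symbol $\tanh(\xi^2/2)/\xi^2$. The partial fraction expansion of $\tanh$ gives its kernel:
$$k(x)=\sum_{j\ge0}\frac{e^{-a_j|x|}(\cos a_jx+\sin a_j|x|)}{2a_j^3},\qquad a_j=\sqrt{\pi(j+1/2)}.$$
We have $k''=r-\delta_0$, where $\hat r(\xi)=2/(e^{\xi^2}+1)$. We use the constants
$$k_0=k(0)=0.42890\ldots,\qquad c_0=1/(2k_0)=1.16576\ldots,$$
$$r_0=r(0)=0.34127\ldots,\qquad r_2=-r''(0)=0.21584\ldots.$$
Since $\hat r\ge0$, we have $|r|\le r_0$ and $r\ge r_0-r_2x^2/2$. Since $\hat r$ decreases from $1$ to $0$, the integral $\int_0^xr$ for $x>0$ is an average of values of $\mathrm{Si}/\pi$, and so lies in $[0,1]$. These facts and the series give
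$$|k'|\le\tfrac12,\qquad k_0-\tfrac12|x|\le k\le\tilde k:=k_0-\tfrac12|x|+\tfrac12r_0x^2,\qquad k\ge-e^{-\pi}k_0,\tag{6.3}$$
$$|k|\le0.3592e^{-a_0|x|}+0.2474e^{-a_1|x|}.\tag{6.4}$$
Using (6.3) for $|x|\le1$ and (6.4) for $|x|\ge1$, we also get $|k|\le k_0e^{-c_0|x|}$.

Let $\overline\phi(y)=\operatorname{sech}^{2/p}(py/2)$, $\overline\Phi(x)=\overline\phi(c_0x)$ and $\Gamma=2^{2/p}$. Then
$$\overline\phi'^2=\overline\phi^2-\overline\phi^{q+1},\qquad\overline\phi-\overline\phi''=\tfrac{q+1}2\overline\phi^q,\qquad e^{-|y|}\le\overline\phi\le\Gamma e^{-|y|}.$$
The function $\overline\phi$ decreases with $p$, and $\int\overline\phi\le2.429$ for $p\ge6$.

**Lemma 6.1.** *Let $q\ge7$. There are $\kappa\in[c_0,1.36]$ and an even function $\Phi$ such that $\Phi(0)=1$, $|\Phi|\le\overline\Phi$, and*
$$B\Phi=G:=\lambda g(\Phi),\qquad\lambda=\tfrac{q+1}2\kappa^2.$$
*With $\sigma=r*G=2K\Phi$, $m=\|G\|_1$ and $E=\Phi'^2/\kappa^2+|\Phi|^{q+1}-\Phi^2$, one has*
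$$|\sigma|\le0.712\kappa^2,\qquad m\le2.47\kappa,\qquad\|G\|_2^2\ge0.66(q+1)\kappa^3,\tag{6.5}$$
$$J:=\kappa\int|\Phi|^{p-2}\big(\sigma\Phi/\kappa^2-0.72\Phi^2+pE\big)^2\le1.45.\tag{6.6}$$
*Moreover, $\widehat G:=\int G(x)e^{(1+i)a_0x}dx\ne0$.*

*Proof.* The numerical bounds below are worst at $q=7$, where they are evaluated.

*Step 1: a truncated problem.* Let $\underline\phi$ be the even solution of $\underline\phi''=-\frac{q+1}2\underline\phi^q$ with $\underline\phi(0)=1$, extended by zero beyond its first zero
$$y_1=\int_0^1(1-t^{q+1})^{-1/2}dt\le1.1636.$$
Define $\underline\Phi(x)=\underline\phi(1.36x)$ where this value is at least $0.43$, and $\underline\Phi=-\min(0.06,\overline\Phi)$ elsewhere. Let $\mathcal C$ be the set of even $U\in L^\infty$ with $\underline\Phi\le U\le\overline\Phi$.

Put $\lambda_+=\frac{q+1}2\,1.36^2$. For $U\in\mathcal C$ and $x\ge0$,
$$\lambda_+\int U_-^q<10^{-6},\qquad\lambda_+\int_x^\infty|U|^q\le4.6e^{-8.16x},\tag{6.7}$$
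$$\lambda_+\int(\cosh a_0x-1)|U|^q\le0.185\Gamma,\qquad\lambda_+\int(\cosh a_1x-1)|U|^q\le0.6\Gamma.\tag{6.8}$$
For (6.7), use $U_-^q\le0.06^p\overline\Phi$ and $\overline\Phi\le\Gamma e^{-c_0|x|}$. For (6.8), use $|U|^q\le\operatorname{sech}^2(pc_0x/2)$ and $\int\cosh(st)\operatorname{sech}^2t\,dt=\pi s/\sin(\pi s/2)$. In particular, $\lambda_+\int x^2|U|^q\le0.236\Gamma$.

The equation for $\overline\phi$ gives
$$\int kg(U)\le\int k_0e^{-c_0|x|}\overline\Phi^q=\frac2{(q+1)c_0^2}.$$
In the other direction, integration by parts gives
$$\lambda_+\int(k_0-\tfrac12|x|)\underline\phi(1.36x)^qdx=2.72k_0-y_1+1>1.003.$$
Removing the region $\underline\phi<0.43$ costs at most $2.72k_0(1-\sqrt{1-0.43^8})<0.0007$. Negative values of $U$ or $k$ cost less than $0.0002$, by (6.3) and (6.7), since $k\ge0$ on $|x|\le2k_0$. Thus $\lambda(U):=1/\int kg(U)$ equals $\frac{q+1}2\kappa^2$ with $\kappa\in[c_0,1.36]$.

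Map $U$ to the pointwise projection of $\lambda(U)\,k*g(U)$ onto $[\underline\Phi,\overline\Phi]$. This map is continuous and compact on $\mathcal C$, because the convolutions are uniformly Lipschitz and decay uniformly. Schauder's theorem gives a fixed point $U$.

For now define $G=\lambda(U)g(U)$, $\Phi=k*G$, $\sigma=r*G$ and $m=\|G\|_1$. Then $\Phi(0)=1$, $m\ge1/k_0>2.33$, and $\Phi''=\sigma-G$.

*Step 2: the projection is inactive.* We have $|\sigma|\le r_0m\le2.429r_0\kappa^2/c_0\le0.712\kappa^2$. On $[0,1.4]$,
$$\sigma(x)\ge m(r_0-r_2x^2/2)-0.0322>0.\tag{6.9}$$
Consider the solution of $v''=\sigma-\lambda g(v)$ with $v(0)=1$ and $v'(0)=0$. It starts by decreasing. While it decreases and $v\ge0.43$,
$$v^2-v^{q+1}\le1-v^{q+1}-1.424(1-v)\le v'^2/\kappa^2\le1-v^{q+1}.\tag{6.10}$$
It therefore decreases to $0.43$ at some $x_1\in[0.41,0.93]$, and $\underline\phi(\kappa x)\le v\le\overline\phi(\kappa x)$ on $[0,x_1]$. The projection is Lipschitz and fixes $v$ there. By uniqueness for the projected ODE, $\Phi=U=v$ on $[0,x_1]$.

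On $[0.4,1.4]$,
$$\Phi'(x)\le-m(\tfrac12-r_0x)+4.6e^{-8.16x}+10^{-6}<0;$$
by convexity it suffices to check the endpoints. Thus $|U|\le0.43$ on $[x_1,1.4]$. With (6.7), this gives $\int_{|x|>x_1}|G|\le0.04$ and $\int_{x_1}^\infty x|G|\le0.019$. Consequently $m\le2.429\kappa+0.04\le2.47\kappa$. Also
$$\int_0^{x_1}xG\le\int_0^\infty y(\overline\phi-\overline\phi'')\,dy\le\Gamma-1.$$
The identity $\int kG=1$ and (6.3) now give $k_0m\le1.02\Gamma$, and then $\Phi\ge-0.06$.

It remains to compare with $\overline\Phi$ for $x\ge x_1$.

* If $x\le0.72$, then $\Phi\le0.43\le\overline\Phi$.
* If $0.72\le x\le1.4$, then (6.3) gives $\Phi\le\Gamma(1.02\tilde k/k_0+0.041)\le0.997\Gamma e^{-c_0x}$. The difference in the last inequality is concave and is positive at both endpoints.
* If $x\ge1.4$, then (6.4) and (6.8) give $|\Phi|\le\Gamma(0.921e^{-a_0x}+0.737e^{-a_1x})\le0.997\Gamma e^{-c_0x}$.

Since $\overline\Phi\ge0.997\Gamma e^{-c_0x}$ for $x\ge0.72$, we conclude that $U=\Phi$.

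*Step 3: lower bounds.* Use the upper bound in (6.10) and the variable $t=\Phi^{q+1}$. This gives $m\ge2\kappa\sqrt{1-0.43^8}\ge1.998\kappa$ and
$$\|G\|_2^2\ge\tfrac{q+1}2\kappa^3\int_{0.43^8}^1\frac{t\,dt}{\sqrt{1-t}}\ge0.66(q+1)\kappa^3.$$
Since $G$ is even and $|(1+i)a_0|<a_1$, (6.8) gives $|\widehat G-\int G|\le0.6\Gamma<\int G$. So $\widehat G\ne0$.

*Step 4: the bound on $J$.* On $[0,1.4]$, (6.9) and $m\ge1.998\kappa$ give
$$\sigma/\kappa^2\ge0.48(1-x^2/3)\ge0.48\overline\Phi.$$
The second inequality follows from its endpoint values, as $\overline\Phi$ is convex in $x^2$. We have $E(0)=0$ and $(E+\Phi^2)'=2\sigma\Phi'/\kappa^2$. Hence $-\Phi^2\le E\le0.52(1-\Phi_+^2)$ on this interval.

Write the integrand of $J$ as $|\Phi|^{p+2}h^2$, where $h=\sigma/(\kappa^2\Phi)-0.72+pE/\Phi^2$. We split $\mathbb R$ into three regions.

(a) Suppose $|x|\le1.4$, $\Phi>0$ and $E\ge0$. Then
$$-0.24\le h\le(0.52p+0.36)(\Phi^{-2}-1),\qquad|\Phi'|\ge\kappa\Phi\sqrt{1-\Phi^p}.$$
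Changing variables from $x$ to $\Phi$ bounds the contribution by
$$0.24^2\int\overline\phi^{p+2}+(0.52p+0.36)^2\int\overline\phi^{p-2}(1-\overline\phi^2)^2\le1.123.$$
At $p=6$ these are Beta integrals, bounded by $0.561$ and $0.09$. This is the worst case, because $p^2$ times the second integral equals $8p\int\operatorname{sech}^2t\,\sinh^2(\frac2p\log\cosh t)\,dt$, which decreases in $p$.

(b) On the rest of $|x|\le1.4$, (6.10) forces $|x|\ge0.41$ and $|\Phi|\le0.43$. If $\Phi>0$, then $-p-0.24\le h\le0.72/\Phi$. If $\Phi\le0$, then $|\Phi|\le0.06$ and $|E|\le0.52$. In both cases the integrand is at most $(p+0.24)^2\,0.43^{p+2}\le0.0456$. The contribution is at most $0.123$.

(c) For $|x|>1.4$, we have $|\Phi|\le0.247$. Also $|E|\le1.526$, since $|\Phi'|\le m/2$. The contribution is at most
$$1.36(1.526p+0.22)^2\int_{|x|>1.4}\overline\Phi^{p-2}\le0.19.$$

The three contributions sum to less than $1.45$. ∎

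Set $\psi=M\Phi'=G'-\sigma'/2$. The kernel formula shows that $\Phi,\Phi',\Phi'',\psi,\psi'$ are all $O(e^{-a_0|x|})$.

### 6.3. Linear stability

Let $V=\lambda|\Phi|^p$. After the alternating sign is removed, the linearization at the spike is
$$Tu=-Su+P\mathcal Hu,\qquad\mathcal Hu=qVu-q\frac{\langle u,VG\rangle}{\|G\|_2^2}G.$$

**Lemma 6.2.** *Let $(u_n)_{n\le0}$ be bounded in $L^\infty(\mathbb R)$, with $u_{n+1}=Tu_n$ and $\langle u_n,\psi\rangle=0$. Then $u_n=0$ for all $n$.*

*Proof. Step 1: a spectral gap.* On $H^1$ with the inner product given by $B$, the operator $qB^{-1}V$ is compact and self-adjoint. It has eigenfunctions $\Phi$ and $\Phi'$, with eigenvalues $q$ and $1$.

Put $b=pc_0/2$. Expansion in Legendre polynomials of $\tanh bx$ gives $L[u]\ge6b^2\int\operatorname{sech}^2(bx)|u|^2$ on a subspace of codimension two. Since $V\le\lambda\operatorname{sech}^2(bx)$ and $B\ge L$, the third eigenvalue is at most $q\lambda/(6b^2)\le0.706$.

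Decompose $u=s\Phi+s'\Phi'+v$, orthogonally for both $B$ and $V$. Put
$$\rho=\langle\Phi,G\rangle\le m,\qquad\mathsf a^2=\rho|s|^2,\qquad\mathsf b^2=B[v],\qquad\mathsf v^2=qV[v].$$
Then $\mathsf v^2\le0.706\,\mathsf b^2$.

*Step 2: a resolvent estimate.* Let $\omega=\frac{q+1}{3q-1}\le0.4$, $N=\|G\|_2^2$ and $\varsigma=\langle\sigma,G\rangle/N$. By (6.5), $0\le\varsigma\le2.67/(q+1)$, so $\omega(1-\varsigma)\ge0.26$. Differentiating $G$ twice gives
$$\Theta:=qVG-\omega LG=\omega q\kappa^2\frac V\Phi\big(\sigma\Phi/\kappa^2+pE+p\Phi^2\big).$$
Since $\langle v,G\rangle=0$, Cauchy–Schwarz and Lemma 6.1 yield
$$\frac{\sqrt\rho}N|\langle v,\Theta\rangle|\le\frac{\sqrt{q(q+1)}}{0.66(3q-1)}\sqrt{\frac{J\rho}{2\kappa}}\;\mathsf v\le0.76\,\mathsf v.\tag{6.11}$$
The symbol of $K^2B^{-1}$ is at most $e^{-\xi^2}/2$. Thus $B^{-1}[KG]\le m^2/(4\sqrt\pi)$, and
$$\frac{\omega\sqrt\rho}N|\langle v,KG\rangle|\le0.088\,\mathsf b.\tag{6.12}$$

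Suppose $Tu=zu$ with $u\in H^1$, $z=|z|e^{it}$ and $|z|\ge1$. Then $zMu+Ku=\mathcal Hu$. Since $\mathcal Hu\perp G$,
$$\langle u,LG\rangle=-(1+1/z)\langle u,KG\rangle.$$
Substitute this into $q\langle u,VG\rangle=\langle u,\Theta\rangle+\omega\langle u,LG\rangle$. Use parity together with
$$\langle\Phi,\Theta\rangle=(q-\omega+\omega\varsigma)N,\qquad\langle\Phi,KG\rangle=\varsigma N/2.$$
Pairing the equation with $u$ then gives $zM[u]+K[u]=H+e$, where
$$H=\omega(1-\varsigma/2)\mathsf a^2+|s'|^2B[\Phi']+\mathsf v^2,$$
$$|e|\le\tfrac12\omega\varsigma\,\mathsf a^2+0.76\,\mathsf{av}+0.088\,|1+1/z|\,\mathsf{ab}.$$
Multiply by $e^{-it}$ and take real parts. With $w=\cos^2(t/2)$,
$$(|z|-1)M[u]+w(B[u]-H)+(1-w)(L[u]+H)\le|e|.$$
We have $|1+1/z|\le2\sqrt w+|z|-1$, $\mathsf{ab}\le M[u]$, and $0.176\sqrt w\,\mathsf{ab}\le0.08w\mathsf b^2+0.1\mathsf a^2$. Therefore
$$\begin{aligned}0.9(|z|-1)M[u]&+w\big(0.5\mathsf a^2+0.92\mathsf b^2-\mathsf v^2-0.76\mathsf{av}\big)\\&+(1-w)\big(L[u]+0.16\mathsf a^2+\mathsf v^2-0.76\mathsf{av}\big)\le0.\end{aligned}\tag{6.13}$$
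Now $0.92/0.706-1>0.3$, and both $2\sqrt{0.5\cdot0.3}$ and $2\sqrt{0.16}$ exceed $0.76$. So the first bracket is at least $c(\mathsf a^2+\mathsf b^2)$, and the second is at least $L[u]+c\,\mathsf a^2$. It follows that $u$ is a multiple of $\Phi'$.

The space $\mathbb H=\{u\in H^1:\langle u,\psi\rangle=0\}$ is invariant under $T$ and does not contain $\Phi'$. Thus $T|_{\mathbb H}$ has no eigenvalue with $|z|\ge1$. As $T+S$ is compact, the essential spectrum is $[-1,0]$. The resolvent on $\mathbb H$ is therefore holomorphic near $\{|z|\ge1\}\setminus\{-1\}$.

If instead $(z-T)u=u^\sharp$, the same computation gives (6.13) with right side $C\|u^\sharp\|_{H^1}\|u\|_{H^1}$. Hence $\|(z-T)^{-1}\|\le C/(|z|-1)$ for $1<|z|\le2$.

*Step 3: bounded solutions.* Put $u_1=Tu_0$ and $\Sigma_n=u_n+u_{n-1}$. Since $\|(1-S)S^j\|_{L^\infty\to L^\infty}\to0$,
$$\Sigma_n=P\mathcal Hu_{n-1}+\sum_{j\ge0}(1-S)(-S)^jP\mathcal Hu_{n-2-j}.$$
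We have $\|(1-S)S^jP\|_{L^1\to H^1}\le C(1+j)^{-5/4}$, so $(\Sigma_n)$ is bounded in $\mathbb H$.

For $|z|<1$, the function $\mathcal F(z)=\sum_{j\ge0}z^j\Sigma_{-j}$ satisfies $(T-z)\mathcal F=\Sigma_1$. It extends holomorphically to $\mathbb C\setminus\{-1\}$ and vanishes at infinity. Near $-1$ it satisfies $\|\mathcal F(z)\|\le C/\big||z|-1\big|$.

A classical contour argument (cf. [15, Section 4.6]) shows that such a singularity is at most a simple pole. Indeed, let $\mathcal F_j$ be the Laurent coefficients in $\zeta=\log(-z)$. Integrating $\zeta^j(1+\zeta^2/t^2)\mathcal F$ over $|\zeta|=t$ gives $\|\mathcal F_{-j-1}+t^{-2}\mathcal F_{-j-3}\|\le Ct^j$. Letting $t\to0$ shows that $\mathcal F_{-j-3}=0$ for $j\ge-1$.

Thus $\mathcal F=\Sigma_0/(1+z)$ and $\Sigma_n=(-1)^n\Sigma_0$. Boundedness of $(u_n)$ forces $\Sigma_0=0$. So $u_n=(-1)^nu$ with $Lu+\mathcal Hu=0$.

Here $u$ is bounded and $u''$ decays exponentially, so $u'$ does too. Step 2 applies at $z=-1$, with the decomposition taken in $L^2(V\,dx)$; the quantities $M[u]$ and $\mathsf b$ do not occur. It gives $L[u]=\mathsf a=0$. So $u$ is a constant orthogonal to $G$, and $u=0$. ∎

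### 6.4. Survival of the spike

Divide $\Phi$, $G$ and $\psi$ by $\|G\|_2$, keeping their names. Now $G=g(\Phi)/\|g(\Phi)\|_2$ and $\|\Phi\|_\infty\le\|k\|_2<0.4$. The objects $V$, $\mathcal H$ and $T$ are unchanged.

For a decaying function $h$, write
$$h_y(x)=\sum_{j\in\mathbb Z}\big(h(x-y-2j\ell)-h(-x-y-2j\ell)\big).$$
Call a sequence $(\xi_j)$ *$\delta$-small* if every block $I$ of consecutive indices satisfies
$$\sum_{j\in I}(\|\xi_j\|_2+\|\xi_j\|_\infty)\le\delta\sqrt{|I|}+\frac{|I|}{|\log\tau|}.$$

The kernel of $P$ is at most twice that of $S$. Consequently, for any function $\theta\ge c_1>0$ with $\theta|u|^p\le1/2$,
$$|Su-P(\theta g(u))|\le S|u|-c_1P|u|^q.\tag{6.14}$$

**Lemma 6.3.** *Let $\eta\le1$ and $c_1\eta^p\le1/2$. Let $v_n,w\ge0$ be even and $2\ell$-periodic, with*
$$v_{n+1}\le Sv_n-c_1Pv_n^q+w+|\xi'_n|,$$
*where $(\xi'_n/2)$ is $\delta$-small. For $0<t\le\eta$, the operator $\Pi_t=S-c_1t^pP$ preserves positivity, and*
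$$(v_{n+1}-t)_+\le\Pi_t(v_n-t)_++w+|\xi_n'|.\tag{6.15}$$
*The function $\zeta_n^t=\sum_{j<n}\Pi_t^j|\xi'_{n-1-j}|$ has $L^2$ and $L^\infty$ norms at most $C(\delta t^{-p/2}+t^{-p}/|\log\tau|)$. If $v_n\le4\eta$, then*
$$\|v_n\|_{2q}^{2q}\le C\big(\|v_0\|_{2q}^{2q}+\|w\|_1\|w\|_\infty+\delta^2+1/|\log\tau|\big).\tag{6.16}$$

**Lemma 6.4.** *There are arbitrarily large $y_*$, each with a number $\delta>0$, depending only on $q$ and having the following property. Suppose $\epsilon\le\delta$, $\tau$ is small enough, $\|U_0-\Phi_{y_*}\|_{\mathcal B}\le\delta$, and $(\xi_n)_{n<N}$ is $\delta$-small. Then $\|U_n\|_\infty\ge\frac34\Phi(0)$ for all $n\le N$.*

*Proof of Lemma 6.3.* Inequality (6.15) follows from $v\le t+(v-t)_+$ and $v^q\ge t^p(v-t)_+$. The kernel of $\Pi_t$ has mass $1-c_1t^p$, so summation by parts gives the bound on $\zeta_n^t$.

Iterate (6.15). The contribution of $w$ has $L^1$ and $L^\infty$ norms at most $Ct^{-p}$ times those of $w$. By Chebyshev's inequality,
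$$|\{v_n>4t\}|\le t^{-2}\big(\|(v_0-t)_+\|_2^2+\|\zeta_n^t\|_2^2\big)+Ct^{-q}\|w\|_1\mathbf 1_{\{t^q\le C\|w\|_\infty\}}.$$
Multiply by $t^{2q-1}$ and integrate over $[\tau,\eta]$. Lower levels contribute at most $C\ell\tau^{2q}$. This gives (6.16). ∎

*Proof of Lemma 6.4.* We choose $R$ large, then $\delta$ small, then $\tau$ small. Implied constants are independent of these choices, and $o(\cdot)$ refers to $R\to\infty$. Set
$$\beta=e^{-2a_0R},\qquad\eta=R\beta,\qquad d(x)=\operatorname{dist}(x,\pm R+2\ell\mathbb Z).$$

The force exerted on the spike by its mirror image is governed by $\Upsilon(y)=(k'*G*G)(2y)$. The series for $k$ gives
$$\Upsilon(y)=a_0^{-2}\operatorname{Im}\big(\widehat G^2e^{-2(1+i)a_0y}\big)+O(e^{-2a_1y}).$$
Since $\widehat G\ne0$, there are $y_-<y_+$ in $[R,R+5]$ such that $\pm\Upsilon\ge c\beta$ within distance $0.1$ of $y_\pm$. Let $y_*$ be their midpoint.

We prove by induction that
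$$(-1)^nU_n=\Phi_{y_n}+u_n,\qquad\langle u_n,\psi_{y_n}\rangle=0,\qquad y_n\in[y_-,y_+],$$
$$\|u_n\|_\infty\le\eta,\qquad\|g(u_n)\|_2\le\eta^{3/4}.\tag{6.17}$$
This implies the lemma. When $\|U-\Phi_y\|_\infty=o(1)$, the derivative of $\langle U-\Phi_y,\psi_y\rangle$ in $y$ is $M[\Phi']+o(1)$. Hence the decomposition exists at $n=0$, with $\|u_0\|_{\mathcal B}\le C\delta$. Assume (6.17) up to time $n$, and write $y=y_n$.

*Step 1: expansion.* Put $w_n=(-1)^n\mathcal G(U_n)-G_y$. Since $PG_y=(1+S)\Phi_y$,
$$(-1)^{n+1}U_{n+1}=\Phi_y-Su_n+Pw_n+(-1)^{n+1}\xi_n.\tag{6.18}$$
Let $\Phi^y=\Phi(\cdot-y)$ and $\tilde u=u_n-\Phi(\cdot+y)$. On $(0,\ell)$, we have $|\Phi(\cdot+y)|\le C\min(e^{-a_0d},\beta e^{a_0d})$. The other periodic images are negligible as $\ell\to\infty$. Taylor's formula gives
$$g(\Phi_y+u_n)=g(\Phi^y)+g'(\Phi^y)\tilde u+g(u_n)+O(\eta^2e^{-d}).$$
By (6.17), the squared $L^2$ norm of this function is
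$$\|g(\Phi)\|_2^2+2\langle g(\Phi^y),g'(\Phi^y)\tilde u\rangle+O(\eta^{3/2}).$$
Let $\mathcal H^y$ denote $\mathcal H$ translated by $y$. Using (6.2) and $\epsilon\le\delta$, we obtain on $(0,\ell)$
$$w_n=\mathcal H^y\tilde u+\theta_ng(u_n)+O(\eta^{3/2}e^{-d})+O(\tau^{1/2}),\qquad c_1\le\theta_n(x)\le C.\tag{6.19}$$
The last error has $L^2$ norm $O(\tau^{1/4})$. We absorb its image under $P$ into the noise, and call the result $\xi_n'$. Then $(\xi_n'/2)$ is $\delta$-small.

*Step 2: motion of the centre.* Pair (6.18), minus $\Phi_y$, with $\psi_y$. We have $P\psi=\Phi'$ and $(1+S)\psi=G'$. Also $\langle\mathcal Hu,\Phi'\rangle=\langle u,G'\rangle$. By orthogonality, the result is
$$\langle w_n,(\Phi')_y\rangle-\langle u_n,(G')_y\rangle+o(\beta)=-\int G'(x-y)\Phi(x+y)\,dx+o(\beta)=\Upsilon(y)+o(\beta).$$
The errors here are $O(\eta^{3/2}+\eta e^{-2R})$, plus terms that vanish with $\delta$ and $\tau$. So the decomposition exists at time $n+1$, with
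$$y_{n+1}-y_n=-\Upsilon(y_n)/M[\Phi']+o(\beta).$$
This step is $O(\beta)$ and points inward near $y_\pm$. Thus $y_{n+1}\in[y_-,y_+]$.

With odd periodic extensions understood, (6.18) becomes
$$u_{n+1}=-Su_n+P\big(\mathcal H^yu_n+\theta_ng(u_n)\big)+O(\beta e^{-d})+\xi'_n.\tag{6.20}$$
By (6.14), there is $C_1$ independent of $R$ such that
$$|u_{n+1}|\le S|u_n|-c_1P|u_n|^q+C_1\eta e^{-d}+|\xi_n'|.\tag{6.21}$$

*Step 3: near the spike.* Fix $d_0$. We claim that, for $R$ large and then $\delta,\tau$ small, $|u_{n+1}|\le\eta/4$ on $\{d\le d_0\}$.

Otherwise, take counterexamples with $R\to\infty$, in which $u_0$ and the $\xi_j'$ are $o(\eta)$ in $L^\infty$. Consider
$$\eta^{-1}u_{n+1+j}(\cdot+y_{n+1}),\qquad j\le0,$$
with $u_i=0$ for $i<0$. By (6.20), these functions are bounded and, up to $o(1)$, uniformly Lipschitz. A subsequence converges locally uniformly for each $j$.

We have $\beta/\eta\to0$, consecutive centres differ by $o(1)$, and the mirror images recede to infinity. The limit therefore satisfies the hypotheses of Lemma 6.2. It is nonzero at $j=0$, a contradiction.

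*Step 4: away from the spike.* Let $\chi=\min(1,e^{d_0/2-d})$, and let $\mathcal N$ be a centred Gaussian variable of variance $2$. On $\{d\ge d_0\}$,
$$S\chi\ge\chi\,\mathbb E[e^{-\mathcal N};\,|\mathcal N|\le d_0/2].$$
Since $\mathbb Ee^{-\mathcal N}=e$, we can fix $d_0$, independently of $R$, so that $S\chi\ge2\chi$ there and $e^{d_0/2}\ge4C_1$. Then $b=\frac\eta4(1-\chi)$ satisfies $Sb+C_1\eta e^{-d}\le b$ on $\{d\ge d_0\}$.

Take $t=\eta/4$. Induction on $j\le n+1$ gives
$$(|u_j|-t)_+\le b+\zeta_j^t,$$
using Step 3 on $\{d\le d_0\}$ and (6.15) elsewhere. For small $\delta$ and $\tau$, it follows that $\|u_{n+1}\|_\infty\le3\eta/4$. Finally, (6.16) and (6.21) give $\|g(u_{n+1})\|_2^2\le C\eta^2\le\eta^{3/2}$. This closes the induction. ∎

### 6.5. Creation of the spike and conclusion

Fix $y_*$ and $\delta$ from Lemma 6.4; decreasing $\delta$ preserves that lemma. By Gaussian concentration and a union bound over blocks, $N$ consecutive noises are $\delta$-small with probability at least $1-N^2e^{-c\delta^2/\tau}$. This exceeds $1/2$ for $N=N_*:=\lfloor e^{c_2/\tau}\rfloor$, where $c_2\in(0,1)$ is small enough.

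*A seed for the spike.* On the Dirichlet half-line, let $\mathcal R(v)=-Pg(v)$ and $\Phi^*=\Phi(\cdot-y_*)-\Phi(\cdot+y_*)$. The map $\mathcal R:L^{2q}\to\mathcal B$ is continuous. We claim that the open set
$$\mathcal U=\Big\{v\in L^{2q}\setminus\{0\}:\ \big\|\mathcal R(v)/\|g(v)\|_2-\Phi^*\big\|_{\mathcal B}<\delta/4\Big\}$$
is nonempty.

Indeed, $\|M\Phi\|_2<\|B\Phi\|_2=1$, so $\|M\Phi^*\|_2<1$ for large $y_*$. Add to $M\Phi^*$ a wide function of small amplitude, to obtain $w$ with $\|w\|_2=1$ and $\|Pw-\Phi^*\|_{\mathcal B}<\delta/4$. Then $-g^{-1}(w)\in\mathcal U$.

Since $S$ is injective on the dual of $L^{2q}$, the set $S\mathcal C_c^\infty(0,\infty)$ is dense in $L^{2q}$. Fix $h\in\mathcal C_c^\infty(0,\infty)$ with $Sh\in\mathcal U$.

Choose $\delta_1$ small, then $s$ small with $s^2\|h\|_2^2\le c_2$, and then $\epsilon_0$ small compared with $s^q$. For $\epsilon\le\epsilon_0$ and small $\tau$, continuity and homogeneity in (6.1) give
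$$\|U_n-sSh\|_{\mathcal B}\le2s\delta_1,\quad\|\xi_n\|_{\mathcal B}\le\delta/4\quad\Longrightarrow\quad\|U_{n+1}-\Phi_{y_*}\|_{\mathcal B}\le\delta.$$

*Counting visits to small states.* Let
$$\mathcal A_n=\{\|U_n-\xi_{n-1}\|_{\mathcal B}\le s\delta_1\}.$$
This event is determined by $U_{n-1}$. Let $\mathcal A_n'$ be its intersection with the events
$$\|\xi_{n-1}-sSh\|_{\mathcal B}\le s\delta_1,\qquad\|\xi_n\|_{\mathcal B}\le\delta/4,\qquad(\xi_j)_{n<j\le n+N_*}\text{ is }\delta\text{-small}.$$
Independence and the Gaussian shift inequality give $\mathbb P(\mathcal A_n')\ge ce^{-c_2/(2\tau)}\mathbb P(\mathcal A_n)$.

On $\mathcal A_n'$, Lemma 6.4 excludes $\mathcal A_j$ for $n<j\le n+N_*$. So the events $\mathcal A_n'$ are disjoint within any block $I$ of at most $N_*$ indices, and
$$\sum_{n\in I}\mathbb P(\mathcal A_n)\le Ce^{c_2/(2\tau)}.\tag{6.22}$$
Put $\delta_2=s\delta_1/2$. Since $\mathbb P(\|\xi_{n-1}\|_{\mathcal B}>\delta_2)\le e^{-c/\tau}$, we obtain, for $N\ge N_*$,
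$$\frac1N\sum_{n=1}^N\mathbb P(\|U_n\|_{\mathcal B}\le\delta_2)\le e^{-c/\tau}.\tag{6.23}$$

*Return to the original variables.* If $\|X_n\|_\infty\le\tau^{-1/5}$, then $\|U_n\|_{\mathcal B}\le2\tau^{1/20-1/(4q)}\le\delta_2$.

For the $L^2$ ball, we may double $\varrho$ and assume $x_*\in\mathcal C_c^\infty(0,1)$. Its rescaling $U_*$ satisfies $\|U_*\|_{\mathcal B}+\|U_*'\|_2\to0$. Iterating (6.1), and using $\|\mathcal G\|_2\le1$, gives
$$\|\partial_x(1-S)U_n\|_2\le Cn^{-3/2}\|x_0\|_2+C\sum_{j<n}(1+j)^{-3/2}(1+\|\xi_{n-1-j}\|_{H^1}).$$
For $n>\|x_0\|_2$, this is bounded by a constant outside an event of probability $e^{-c/\tau}$.

If also $\|U_n-U_*\|_2\le2\varrho\le1$, write $U_n=(1-S)U_n+S(U_n-U_*)+SU_*$ to get $\|U_n'\|_2\le C$. Interpolation gives $\|U_n-U_*\|_{\mathcal B}\le C\sqrt\varrho$. For small $\varrho$, independent of $x_*$, this implies $\|U_n\|_{\mathcal B}\le\delta_2$. Now (4.4) follows from (6.23). ∎

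## 7. Proof of Theorem 4.3

Here $\epsilon=\tau^{(q-5)/4}/a$, so $\epsilon^{1/p}=C\tau^{1/4-1/p}$ and $\epsilon^{2/p}/\tau=C\tau^{-\vartheta}$.

*Proof of part 1.* By (3.3), we may assume that $\tau$ is small and $\|x_0\|_\infty\le\tau^{-1/(2p)}$. Set
$$\tilde U_n=\epsilon^{-1/p}U_n=(a\tau)^{1/p}X_n(\sqrt\tau\,\cdot).$$
Then $\|\tilde U_0\|_{\mathcal B}\to0$. The noise $\epsilon^{-1/p}\xi_n$ has mean $H^1$ norm $O(\tau^{1/p})$. Fix a small $\delta$. By concentration, this noise is $\delta$-small for $n\le\exp(c\tau^{-\vartheta})$, outside an event of probability $\exp(-c\tau^{-\vartheta})$.

Off that event, and as long as $\|\tilde U_n\|_{\mathcal B}\le1/2$, (6.1) and (6.2) give
$$\tilde U_{n+1}=S\tilde U_n-P(\theta_ng(\tilde U_n))+\xi_n',\qquad\tfrac12\le\theta_n\le2,$$
with $(\xi_n'/2)$ $\delta$-small. Apply (6.14) and Lemma 6.3, neither of which needs $q\ge7$, with $w=0$ and $\eta=1/2$. Taking $t=1/8$ in (6.15) gives $\|\tilde U_{n+1}\|_\infty\le1/4$. Then (6.16) gives $\|\tilde U_{n+1}\|_{2q}\le1/4$.

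By induction, $a\tau\|X_n\|_\infty^p\le2^{-p}$ throughout. Where $|Z_n|\le|Y_n|$, this gives $\tau|f(X_n)|\le2^{2-p}|Y_n|+C\tau$. Elsewhere, $|f(X_n)|\le C(1+|Z_n|^q)$. So (5.1) holds.

Lemma 5.1, together with (3.3) on the exceptional event, proves (4.1). Lemma 5.2 then gives (4.2). ∎

*Proof of part 2.* We grow the spike from a smaller seed over several steps. Fix $J\in\mathbb N$. The map $\mathcal R$ is continuous on $L^{2q}$ with dense range, so the same is true of its iterate $\mathcal R^J$. Choose $h\in\mathcal C_c^\infty(0,\infty)$ with $\mathcal R^J(Sh)\in\mathcal U$. Set
$$\Lambda=\epsilon^{-1/(2pq^J)},\qquad s_j=\epsilon^{1/p}\Lambda^{q^j}.$$
Then $s_{j+1}=s_j^q/\epsilon$ and $s_j/s_{j+1}\to0$. Also $s_J\to0$ and $s_J^q/\epsilon\to\infty$.

Suppose that
$$U_n-\xi_{n-1},\qquad\xi_{n-1}-s_0Sh,\qquad\xi_n,\dots,\xi_{n+J}$$
all have $\mathcal B$ norm at most $\epsilon^{1/p}$. Note that $e_\tau\sqrt\ell=o(\epsilon^{q/p})$. Induction in (6.1) shows that
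$$\|U_{n+j}/s_j-\mathcal R^j(Sh)\|_{\mathcal B}\to0\qquad(0\le j\le J),$$
uniformly as $\tau\to0$. In these steps the denominator of $\mathcal G$ is $\epsilon(1+o(1))$. In the next step $\epsilon$ is negligible in the denominator, so $\|U_{n+J+1}-\Phi_{y_*}\|_{\mathcal B}\le\delta$.

Repeat the disjointness argument for (6.22), now with $\mathcal A_n=\{\|U_n-\xi_{n-1}\|_{\mathcal B}\le\epsilon^{1/p}\}$. These events are also excluded during the growth steps, because $s_j/\epsilon^{1/p}\to\infty$. For every block $I$ of at most $N_*$ indices,
$$\sum_{n\in I}\mathbb P(\mathcal A_n)\le C\exp(Cs_0^2/\tau)\le C\exp(C\Lambda^2\tau^{-\vartheta}).$$
Choose $J$ so large that $\Lambda^2\tau^{-\vartheta}=o(\tau^{-\min(\vartheta',1)})$. Then the average of $\mathbb P(\mathcal A_n)$ over $1\le n\le\exp(\tau^{-\vartheta'})$ tends to zero.

Finally, $\|X_n\|_\infty\le\tau^{-1/(2p)}$ implies $\|U_n\|_{\mathcal B}=o(\epsilon^{1/p})$, and $\epsilon^{-1/p}\|\xi_{n-1}\|_{\mathcal B}\to0$ in probability. So some $n$ in this range satisfies $\mathbb P(\|X_n\|_\infty>\tau^{-1/(2p)})\ge1/2$. ∎
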